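\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\capa}{\operatorname{cap}_{\eta}}

\title{A short proof of the law of large numbers for the capacity of a tree-indexed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Wan proved that the range of a critical branching random walk with $n$ particles in $\Z^d$ has capacity asymptotic to a constant times $n$ if $d\ge7$, and to an explicit constant times $n/\log n$ if $d=6$. We give a short proof based on the last-exit formula, the cycle lemma, and first and second moments of sums of Green's functions. It needs only finite variance for the offspring and displacement laws, and it gives convergence in $L^1$.
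\end{abstract}

\section{Introduction}

Let $\eta$ be the step distribution of a transient random walk on $\Z^d$. For a finite set $A$ and $x\in A$, let $e_A(x)$ be the probability that the walk started at $x$ avoids $A$ at all positive times. The \emph{capacity} of $A$ is
\[
\capa A:=\sum_{x\in A}e_A(x).
\]

Let $T$ be a Galton--Watson tree with offspring law $\mu$, whose edges carry independent displacements with law $\theta$ on $\Z^d$. The position $X_u$ of a vertex $u$ is the sum of the displacements between the root and $u$. The family $(X_u)_{u\in T}$ is the \emph{branching random walk}. We write $T_n$ for $T$ conditioned on $\#T=n$, and $R_n=\{X_u:u\in T_n\}$ for its \emph{range}. Only those $n$ with $\PP(\#T=n)>0$ are considered.

Our standing assumptions are $d\ge6$ and
\begin{equation}\label{assumption}
\left.
\begin{array}{l}
\mu\text{ has mean $1$ and variance }\sigma^2\in(0,\infty),\\
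\theta\text{ is symmetric, aperiodic, irreducible, with finite variance},\\
\eta\text{ is centered, aperiodic, irreducible, with a moment of order }d+1.
\end{array}
\right\}
\end{equation}
Let $\Gamma_\eta,\Gamma_\theta$ be the covariance matrices of $\eta,\theta$, let $J_{(\cdot)}(x)=(x\cdot\Gamma_{(\cdot)}^{-1}x)^{1/2}$, and let $(B_t)$ be a Brownian motion with covariance matrix $\Gamma_\theta$.

\begin{theorem}\label{main}
Under \eqref{assumption}, the following limits hold in $L^1$, hence in probability, as $n\to\infty$.
\begin{enumerate}
\item If $d\ge7$, there is a constant $C(d,\mu,\theta,\eta)>0$ such that
\[
\frac{\capa R_n}{n}\longrightarrow C(d,\mu,\theta,\eta).
\]
\item If $d=6$, then
\[
\frac{\log n}{n}\capa R_n\longrightarrow\frac{2}{C_G},
\]
where
\[
C_G=\frac{\sigma^2}{4\pi^6\sqrt{\det\Gamma_\eta\det\Gamma_\theta}}\,
\E\left[\int_1^e dt\int_{\R^6}J_\eta(B_t+x)^{-4}J_\theta(x)^{-4}\,dx\right].
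\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Since $\sigma^2=\sum_k k(k-1)\mu(k)$, Theorem~\ref{main} contains the main theorem of Bai and Wan \cite[Theorem 1.1]{BW}. They obtain convergence in probability, and assume in addition that $\sum_x e^{\sqrt{|x|}}\theta(x)<\infty$ and, for $d=6$, that $\mu$ has a fifth moment.
\item Lemma~\ref{asymptotic} gives a shorter expression for $C_G$. When $\Gamma_\eta=\Gamma_\theta=\Gamma$, it equals $\sigma^2/(16\pi^3\sqrt{\det\Gamma})$.
\end{enumerate}
\end{remark}

For the range of a random walk, the law of large numbers for the capacity goes back to Jain and Orey \cite{JO}. In the critical dimension four, the precise asymptotics were obtained by Chang \cite{Chang} and by Asselah, Schapira and Sousi \cite{ASS}, building on Lawler's discovery \cite[Chapter 3]{Lawler} that an escape probability can be computed from the concentration of a sum of Green's functions. For branching random walks, the cardinality of $R_n$ was studied by Le Gall and Lin \cite{LGL} and Zhu \cite{Zhu}, and its capacity by Bai and Wan \cite{BW} for $d\ge6$ and by Bai and Hu \cite{BH} for $d=3,4,5$. Schapira \cite{Schapira} adapted Lawler's method to the branching capacity of a random walk range.

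The only earlier proof of the two limits that we know is that of \cite{BW}. It works along the depth-first order of a shift-invariant infinite tree. For $d\ge7$ it uses Kingman's theorem and the linear growth of the range from \cite{LGL}. For $d=6$ it uses Lawler's identity with geometric killing, a strong approximation by Brownian motion, a moment inequality for mixing sequences, the Fuk--Nagaev inequality, and a second moment estimate for the capacity. An absolute continuity argument from \cite{Zhu} then leads back to $T_n$.

None of these tools is needed here. We consider the potential created by all $n$ particles at the position of a uniformly chosen one, and proceed in three steps.
\begin{itemize}
\item The last-exit formula bounds $\capa R_n$ on both sides by counting the vertices with small potential (Lemma~\ref{cap}). This is deterministic and is applied to $T_n$ itself, so concentration of the capacity needs no separate proof.
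\item The subtree spanned by the $k$-th ancestor of a uniform vertex is within $O(k/\sqrt n)$ in total variation of a tree with independent branches (Proposition~\ref{transfer}).
\item For $d=6$, only the \emph{lower} tail of the potential requires a rate. The potential is a sum of nonnegative terms, so crude second moments and the inequality $e^{-x}\le1-x+x^2/2$ provide one (Proposition~\ref{core}).
\end{itemize}

Several ingredients have antecedents. Bounding a capacity by the extreme values of a potential is standard; see \cite{DO} for its use on random walk ranges. The infinite tree is Aldous's sin-tree \cite{Aldous}, which also underlies \cite{BW}. Proposition~\ref{transfer}(1) is a quantitative spatial version of a theorem of Stufler \cite{Stufler}, and its proof follows Janson's computation of expected fringe counts \cite{Janson16}. Proposition~\ref{transfer}(2) is a spatial version of the law of large numbers for fringe trees \cite{Aldous}, \cite[Theorem 7.12]{Janson12}. The decomposition of the potential along the spine, the computation of its moments by common ancestors, and the use of geometric time scales all appear in \cite{BW}. We prove everything we use, apart from textbook facts on random walks and the cycle lemma, which are stated where needed.

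Section~\ref{prelim} contains the tools common to all dimensions. The two parts of Theorem~\ref{main} are proved in Sections~\ref{high} and~\ref{critical}. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d,\mu,\theta,\eta$ and on parameters that have been fixed, such as $p$ or $\epsilon$.

\section{Preliminaries}\label{prelim}

\subsection{Trees and spatial trees}\label{trees}

A \emph{spatial tree} $t$ is a finite rooted ordered tree with a vector of $\Z^d$ on each edge. There are countably many of them, and we put $\pi(t)=\PP(T=t)$. For $v\in t$, let $|v|$ be its generation and let $t^v$ be the spatial tree formed by $v$ and its descendants.

A \emph{pointed tree} is a pair $(t,u)$ with $u\in t$. For $k\ge0$ we set
\[
[t,u]_k:=(t^w,u),\qquad w\text{ the ancestor of $u$ in generation }\max(|u|-k,0).
\]
Every vertex of $t$ outside $[t,u]_k$ is at graph distance more than $k$ from $u$.

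We encode $t$ by a word. The vertices are listed in depth-first order, and each contributes one letter, namely the list $(z_1,\dots,z_j)$ of the displacements to its children. Take independent random letters, with $(z_1,\dots,z_j)$ having probability $\mu(j)\prod_i\theta(z_i)$. The first $\#t$ of them spell the code of $t$ with probability $\pi(t)$. Let $\xi_i$ be the length of the $i$-th letter, and let $W_m=\sum_{i\le m}(\xi_i-1)$.

A word of $n$ letters is a code if and only if $W_m\ge0$ for $m<n$ and $W_n=-1$. In particular, no code is a proper prefix of another. The \emph{cycle lemma} (see \cite[Section 15]{Janson12}) states that if $W_n=-1$, then exactly one of the $n$ rotations of the word is a code. Hence, given $W_n=-1$, this rotation is distributed as the code of $T_n$, and $\PP(W_n=-1)=n\PP(\#T=n)$.

Let $h$ be the greatest common divisor of the support of $\mu$. Every possible size $n$ of $T$ satisfies $n\equiv1\pmod h$, and for such $n$ the local limit theorem gives $\PP(W_n=-1)\sim h(2\pi\sigma^2n)^{-1/2}$. It follows that $\PP(\#T=m)\le Cm^{-3/2}$, and therefore
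\begin{equation}\label{size}
\PP(W_n=-1)\ge cn^{-1/2},\qquad \E\big[1\wedge(\#T/n)\big]\le Cn^{-1/2}.
\end{equation}

\subsection{The infinite model}

We construct an increasing sequence of pointed trees $\cT_0\subset\cT_1\subset\cdots$, all pointed at the same vertex $w_0$. Let $\cT_0$ be a copy of $T$ with root $w_0$. To obtain $\cT_i$ from $\cT_{i-1}$, add a new root $w_i$ with $N_i+1$ children, where
\[
\PP(N_i+1=j)=j\mu(j),\qquad\text{so that}\qquad\E N_i=\sigma^2 .
\]
A uniformly chosen child is the old root $w_{i-1}$. The other $N_i$ children are the roots of copies of $T$, called \emph{side trees}. The new edges receive displacements with law $\theta$, and all these choices are independent.

A given number $j$ of children of $w_i$, with a given rank for $w_{i-1}$ among them, has probability $\mu(j)$. Thus
\begin{equation}\label{law}
\PP\big(\cT_k=(t,u)\big)=\pi(t)\mathbf 1_{\{|u|=k\}}.
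\end{equation}
From now on, $o$ denotes a uniformly chosen vertex of $T_n$.

\begin{proposition}\label{transfer}
\begin{enumerate}
\item For all $n$ and $k\ge1$, the total variation distance between the laws of $[T_n,o]_k$ and $\cT_k$ is at most $Ck/\sqrt n$.
\item For fixed $k$ and any bounded function $f$ of pointed trees,
\[
\frac1n\sum_{u\in T_n}f([T_n,u]_k)\longrightarrow\E f(\cT_k)\quad\text{in }L^1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(t,u)$ with $|u|=k$ and $\pi(t)>0$, and put $m=\#t$. The proportion of vertices $v\in T_n$ with $[T_n,v]_k=(t,u)$ equals
\[
\nu_n(t):=\tfrac1n\#\{w\in T_n:T_n^w=t\}.
\]
Suppose $m\le n$. Then $T_n^w=t$ if and only if the code of $T_n$, read cyclically from $w$, begins with the code of $t$. By the cycle lemma, $n\nu_n(t)$ is distributed as the number of cyclic occurrences of the code of $t$ in $n$ independent letters, conditioned on $W_n=-1$.

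(1) Taking expectations, we get
\[
\PP\big([T_n,o]_k=(t,u)\big)=\pi(t)\rho_n(m),\qquad
\rho_n(m):=\frac{\PP(W_{n-m}=0)}{\PP(W_n=-1)},
\]
with $\rho_n(m):=0$ for $m>n$. Let $\varphi(s)=\E e^{isW_1}$. For $|s|\le\pi/h$ we have $|\varphi(s)|\le e^{-cs^2}$ and $|1-\varphi(s)|\le Cs^2$. Since $n\equiv m\equiv1\pmod h$, Fourier inversion gives, for $m\le n/2$,
\begin{align*}
\big|\PP(W_{n-m}=0)-\PP(W_n=-1)\big|
&=\frac h{2\pi}\left|\int_{-\pi/h}^{\pi/h}\varphi(s)^{n-m}\big(1-\varphi(s)^me^{is}\big)\,ds\right|\\
&\le C\int_\R e^{-cns^2/2}(ms^2+|s|)\,ds\\
&\le C(mn^{-3/2}+n^{-1}).
\end{align*}
By \eqref{size}, this implies $1-\rho_n(m)\le C(1\wedge\frac mn)+Cn^{-1/2}$, a bound that is trivial for $m>n/2$. In view of \eqref{law}, the total variation distance is
\[
\E\big[(1-\rho_n(\#\cT_k))_+\big]\le C\,\E\big[1\wedge(\#\cT_k/n)\big]+Cn^{-1/2}.
\]
The tree $\cT_k$ consists of $w_1,\dots,w_k$ and of $1+N_1+\dots+N_k$ copies of $T$. As $x\mapsto1\wedge x$ is subadditive, \eqref{size} bounds the last expectation by $k/n+C(1+k\sigma^2)n^{-1/2}$.

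(2) Without the conditioning, the number of cyclic occurrences is a sum of $n$ indicators of mean $\pi(t)$, each independent of all but at most $2m$ of the others. Its variance is at most $2mn$. Chebyshev's inequality and \eqref{size} give
\[
\PP\big(|\nu_n(t)-\pi(t)|>\epsilon\big)\le\frac{2m}{\epsilon^2n}\cdot C\sqrt n\longrightarrow0 .
\]
The total variation distance between the empirical law of $([T_n,v]_k)_{v\in T_n}$ and the law of $\cT_k$ is $\sum_{(t,u):|u|=k}(\pi(t)-\nu_n(t))_+$. Its expectation tends to $0$ by dominated convergence.
\end{proof}

\subsection{Estimates on random walks and Green's functions}

Let $G(x)=\sum_{m\ge0}\eta^{*m}(x)$ be the Green's function of $\eta$. Under \eqref{assumption} we have two classical estimates \cite[Theorem 4.3.5 and Proposition 2.4.4]{LL}:
\begin{gather}
G(x)\sim g_\eta(x):=\frac{\Gamma(d/2)}{(d-2)\pi^{d/2}\sqrt{\det\Gamma_\eta}}\,J_\eta(x)^{2-d}\qquad(|x|\to\infty),\label{green}\\
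\sup_x\theta^{*m}(x)\le C(m+1)^{-d/2}.\label{heat}
\end{gather}
By irreducibility $G>0$, so $G(x)\asymp(1+|x|)^{2-d}$ on $\Z^d$. Let $Q$ be the transition operator of the $\theta$-walk, and set
\[
Qf(x)=\sum_y\theta(y)f(x+y),\qquad F=\sum_{j\ge0}Q^jG=G+QF .
\]

\begin{lemma}\label{heatG}
For $1\le p<d/(d-2)$, uniformly in $x\in\Z^d$ and $m\ge0$,
\[
Q^m(G^p)(x)\le C(m+1)^{-p(d-2)/2}.
\]
In particular $Q^mG\le C(m+1)^{1-d/2}$ and $Q^mF\le C(m+1)^{2-d/2}$.
\end{lemma}

\begin{proof}
Put $\alpha=p(d-2)<d$ and $r=\sqrt{m+1}$. Separating the points outside and inside the ball of radius $r$, and using \eqref{heat} inside, we get
\[
Q^m(G^p)(x)\le Cr^{-\alpha}+Cr^{-d}\sum_{|y|\le r}(1+|y|)^{-\alpha}\le Cr^{-\alpha}.\qedhere
\]
\end{proof}

The \emph{potential} of a pointed tree is
\[
U(t,u):=\sum_{v\in t}G(X_u-X_v).
\]
We abbreviate
\[
U_k=U(\cT_k),\qquad V=U(T_n,o),\qquad V_k=U([T_n,o]_k).
\]
Given the shape of $T_n$ and $o$, the symmetry of $\theta$ shows that $X_o-X_v$ has law $\theta^{*j}$, where $j$ is the graph distance from $o$ to $v$. At most $n$ vertices lie outside $[T_n,o]_k$, and each has $j>k$. So Lemma~\ref{heatG} yields
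\begin{equation}\label{far}
V\ge V_k\qquad\text{and}\qquad\E[V-V_k]\le Cnk^{1-d/2}.
\end{equation}

To describe $U_k$, let $S_i=X_{w_0}-X_{w_i}$, which is a $\theta$-walk independent of $(N_i)$. Also let
\[
Y(x)=\sum_{v\in T}G(x-X_v).
\]
Each generation of $T$ has mean size one, so $\E Y(x)=F(x)$. By construction,
\begin{equation}\label{increment}
U_i-U_{i-1}=G(S_i)+\sum_{r=1}^{N_i}Y_{i,r},
\end{equation}
where $Y_{i,r}$ is the contribution of the $r$-th side tree at $w_i$. Given $(S_i)$ and $(N_i)$, these contributions are independent, and $Y_{i,r}$ is distributed as $Y(S_i+\zeta)$ with an independent $\zeta$ of law $\theta$. Consequently
\begin{equation}\label{mean}
\E U_k=F(0)+\sum_{i=1}^k\big(Q^iG(0)+\sigma^2Q^{i+1}F(0)\big).
\end{equation}

\subsection{Capacity}

\begin{lemma}\label{cap}
Let $t$ be a spatial tree with range $R=\{X_u:u\in t\}$. For every $b>0$,
\[
\frac{\#\{u\in t:U(t,u)\le b\}}{b}\ \le\ \capa R\ \le\ \frac{\#t}{b}+\#\{u\in t:U(t,u)<b\}.
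\]
\end{lemma}

\begin{proof}
Decomposing at the last visit, the $\eta$-walk started at $x$ visits a finite set $A$ with probability $\sum_{y\in A}G(y-x)e_A(y)$. Dividing by $G(-x)$ and letting $|x|\to\infty$ shows that $\capa A$ is nondecreasing in $A$. For $x\in A$ the probability is $1$. Hence, for $I\subset t$ and $A=\{X_v:v\in I\}$,
\[
\#I=\sum_{y\in A}e_A(y)\sum_{v\in I}G(y-X_v).
\]
If $I=\{u:U(t,u)\le b\}$, each inner sum is at most $b$. Thus $\#I\le b\capa A\le b\capa R$, which is the lower bound.

If $I=t$, the inner sum at $y=X_u$ is $U(t,u)$. The sites where it is at least $b$ therefore have total $e_R$-mass at most $\#t/b$. Each remaining site has mass at most $1$, which gives the upper bound.
\end{proof}

\section{The super-critical dimensions}\label{high}

In this section $d\ge7$. We write the capacity as a sum over vertices and compare each term with its counterpart in a subtree.

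\subsection{The contribution of one vertex}

For a spatial tree $t$ with range $R$, define
\[
q(t,u):=\frac{e_R(X_u)}{\#\{v\in t:X_v=X_u\}}\in[0,1],\qquad\text{so that}\qquad\capa R=\sum_{u\in t}q(t,u).
\]

\begin{lemma}\label{local}
For every pointed tree $(t,u)$ and every $k$,
\[
0\le q([t,u]_k)-q(t,u)\le C\big(U(t,u)-U([t,u]_k)\big).
\]
\end{lemma}

\begin{proof}
Removing vertices can only increase the numerator of $q$ and decrease its denominator, whence the first inequality. If a removed vertex has position $X_u$, the difference of potentials is at least $G(0)\ge1$, and the second inequality is clear.

Otherwise the denominators agree. The numerators differ by at most the probability that the $\eta$-walk from $X_u$ visits the position of a removed vertex. This is at most the sum of $G(X_v-X_u)\le CG(X_u-X_v)$ over the removed vertices $v$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}

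By Lemma~\ref{local}, the numbers $q_k:=\E q(\cT_k)$ decrease to a limit $q_\infty\ge0$. Take $K=\lfloor n^{9/20}\rfloor$. Then $K/\sqrt n\to0$, and $\E[V-V_K]\le CnK^{-5/2}\to0$ by \eqref{far}. Lemma~\ref{local} and Proposition~\ref{transfer}(1) give
\begin{equation}\label{hdmean}
\frac{\E\capa R_n}{n}=\E q(T_n,o)=\E q([T_n,o]_K)+o(1)=q_K+o(1)\longrightarrow q_\infty .
\end{equation}
For fixed $k$, Lemma~\ref{local} and Proposition~\ref{transfer}(2) give
\[
\frac{\capa R_n}{n}\le\frac1n\sum_{u\in T_n}q([T_n,u]_k)\longrightarrow q_k\quad\text{in }L^1 .
\]
Letting $k\to\infty$, we obtain $\E(n^{-1}\capa R_n-q_\infty)_+\to0$. Together with \eqref{hdmean} and the identity $|x|=2x_+-x$, this proves convergence to $q_\infty$ in $L^1$.

It remains to show that $q_\infty>0$. By \eqref{mean} and Lemma~\ref{heatG}, the number $b:=1+2\sup_k\E U_k$ is finite, because $\sum_i i^{2-d/2}<\infty$. By Proposition~\ref{transfer}(1) and Markov's inequality,
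\[
\PP(V\le b)\ge\PP(V_K\le b-1)-\PP(V-V_K>1)\ge\tfrac12-o(1).
\]
Lemma~\ref{cap} gives $\E\capa R_n\ge n\PP(V\le b)/b$, so $q_\infty\ge1/(2b)$.\qed

\section{The critical dimension}\label{critical}

In this section $d=6$. We show that $U_k$ is close to $C_G\log k$, and then apply Lemma~\ref{cap} with $b$ close to $C_G\log\sqrt n$.

\subsection{Estimates on Green's functions}

\begin{lemma}\label{asymptotic}
Let $a:=\E g_\eta(B_1)\in(0,\infty)$. Then $C_G=\sigma^2a$, and
\[
mQ^mF(x)\longrightarrow a\qquad\text{as }m\to\infty\text{ and }|x|^2/m\to0 .
\]
\end{lemma}

\begin{proof}
We have $g_\eta(x)=(2\pi^3\sqrt{\det\Gamma_\eta})^{-1}J_\eta(x)^{-4}$. The function $g_\theta$ given by the same formula with $\theta$ in place of $\eta$ is the time integral of the density of $B$. By scaling, $\E g_\eta(B_t)=at^{-2}$. Hence
\[
\frac{C_G}{\sigma^2}=\int_1^e dt\int_{\R^6}\E g_\eta(B_t+x)\,g_\theta(x)\,dx
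=\int_1^e dt\int_0^\infty\frac{a\,ds}{(t+s)^2}=a .
\]
As $i\to\infty$ and $|x|^2/i\to0$, the central limit theorem and \eqref{green} show that $i^2G(x+S_i)$ converges in law to $g_\eta(B_1)$. These variables are bounded in $L^{5/4}$ by Lemma~\ref{heatG}, so $i^2Q^iG(x)\to a$. Now sum over $i\ge m$.
\end{proof}

\begin{lemma}\label{second}
Let $H(x):=\E[Y(x)^2]$. Uniformly on $\Z^6$ and in $m\ge0$,
\[
Q^m(F^2)\le C(m+1)^{-2},\qquad Q^mH\le C(m+1)^{-1}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{heatG} and Jensen's inequality,
\[
(Q^jG)^2=(Q^jG)^{3/4}(Q^jG)^{5/4}\le C(j+1)^{-3/2}Q^j(G^{5/4}).
\]
Minkowski's inequality and Lemma~\ref{heatG} with $p=5/4$ then give
\[
\sqrt{Q^m(F^2)}\le C\sum_{j\ge0}(j+1)^{-3/4}(m+j+1)^{-5/4}\le\frac C{m+1}.
\]

Next, expand $Y(x)^2$ as a sum over ordered pairs of vertices, and group the pairs by their last common ancestor $w$. Either both vertices equal $w$, or exactly one does, or they lie in the subtrees of two distinct children of $w$. Summing over the generation $j$ of $w$, we find
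\[
H=\sum_{j\ge0}Q^j\big[G^2+2G\,QF+\sigma^2(QF)^2\big]\le(1+\sigma^2)\sum_{j\ge0}Q^j(F^2).
\]
The second bound now follows from the first.
\end{proof}

\subsection{Limit theorem for the infinite model}

\begin{proposition}\label{core}
As $k\to\infty$, we have $U_k/\log k\to C_G$ in $L^1$. Moreover, for every $\epsilon>0$,
\begin{equation}\label{tail}
\PP\big(U_k\le(C_G-\epsilon)\log k\big)=O\big((\log k)^{-3/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mean} and Lemmas~\ref{heatG} and~\ref{asymptotic}, $\E U_k\sim C_G\log k$. Since $U_k\ge0$, \eqref{tail} implies $\E(C_G-U_k/\log k)_+\to0$, and these two facts give the convergence in $L^1$. So it suffices to prove \eqref{tail}, which we do with $3\epsilon$ in place of $\epsilon$. As $U_k$ is nondecreasing, we may assume that $k=2^{\ell^2}$ for a large integer $\ell$.

Fix $M$ such that $a\,\E[N_1\wedge M]>C_G-\epsilon$. With the notation of \eqref{increment}, put
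\[
D_i=\sum_{r=1}^{N_i\wedge M}Y_{i,r}\ \le\ U_i-U_{i-1}.
\]
We cut the spine at the times $s_j=2^{j\ell}$, $0\le j\le\ell$. Let $\cF_j=\sigma(\cT_{s_j})$ and $\beta=\ell\log2$, so that $\log k=\ell\beta$. For $0\le j<\ell$, define
\begin{gather*}
I_j=\{m\in\Z:\ell^5s_j\le m\le s_{j+1}-s_j\},\\
Z_j=\frac1\beta\sum_{m\in I_j}D_{s_j+m},\qquad A_j=\{|S_{s_j}|^2\le\ell^4s_j\}.
\end{gather*}
The beginning of each block is left out so that the spine has time to forget $S_{s_j}$. Note that $A_j\in\cF_j$, that $Z_j\ge0$ is $\cF_{j+1}$-measurable, and that $U_k\ge\beta\sum_jZ_j$. Also, $\PP(A_j^c)\le C\ell^{-4}$ by Markov's inequality, and $\sum_{m\in I_j}1/m\sim\beta$ as $\ell\to\infty$, uniformly in $j$.

\smallskip
\emph{First moment.} We have $\E[D_{s_j+m}\mid\cF_j]=\E[N_1\wedge M]\,Q^{m+1}F(S_{s_j})$. On $A_j$, every $m\in I_j$ satisfies $m\ge\ell^5$ and $|S_{s_j}|^2/m\le1/\ell$. By Lemma~\ref{asymptotic}, for $\ell$ large and all $j$,
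\begin{equation}\label{m1}
\E[Z_j\mid\cF_j]\ge C_G-\epsilon\qquad\text{on }A_j .
\end{equation}

\emph{Second moment.} Given $\cF_j$ and the whole walk $(S_i)$, the variables $D_i$ with $i>s_j$ are independent. Their means are at most $M\,QF(S_i)\le MF(S_i)$, and their second moments are at most $M^2QH(S_i)$. Therefore
\[
\beta^2\,\E[Z_j^2\mid\cF_j]\le M^2\,\E\bigg[\Big(\sum_{m\in I_j}F(S_{s_j+m})\Big)^2\,\bigg|\,\cF_j\bigg]+M^2\sum_{m\in I_j}Q^{m+1}H(S_{s_j}).
\]
By Minkowski's inequality and Lemma~\ref{second}, the right side is at most $C(\sum_{I_j}1/m)^2+C\sum_{I_j}1/m$. Thus, with $C$ independent of $\ell$ and $j$,
\begin{equation}\label{m2}
\E[Z_j^2\mid\cF_j]\le C .
\end{equation}

\emph{Conclusion.} Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, \eqref{m1} and \eqref{m2} provide a small $\lambda>0$, independent of $\ell$ and $j$, such that
\[
\mathbf 1_{A_j}\E[e^{-\lambda Z_j}\mid\cF_j]\le e^{-\lambda(C_G-2\epsilon)}.
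\]
Conditioning successively, we get $\E\prod_{j<\ell}\mathbf 1_{A_j}e^{-\lambda Z_j}\le e^{-\lambda(C_G-2\epsilon)\ell}$. By Markov's inequality,
\[
\PP\big(U_k\le(C_G-3\epsilon)\log k\big)\le e^{-\lambda\epsilon\ell}+\sum_{j<\ell}\PP(A_j^c)=O(\ell^{-3}).
\]
As $\ell\asymp\sqrt{\log k}$, this proves \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}

Put $L=\frac12C_G\log n$ and fix $\epsilon\in(0,1)$. Let $\alpha_n^-$ be the proportion of vertices $u\in T_n$ with $U(T_n,u)<(1-\epsilon)L$, and let $\alpha_n^+$ be the proportion with $U(T_n,u)>(1+\epsilon)L$. Lemma~\ref{cap}, with $b=(1\pm\epsilon)L$, gives
\begin{equation}\label{sandwich}
\frac{1-\alpha_n^+}{1+\epsilon}\ \le\ \frac Ln\capa R_n\ \le\ \frac1{1-\epsilon}+L\alpha_n^- .
\end{equation}

First take $k=\lfloor\sqrt n/(\log n)^2\rfloor$, so that $C_G\log k\sim L$. Since $V\ge V_k$, Proposition~\ref{transfer}(1) and \eqref{tail} give
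\[
\E\alpha_n^-=\PP\big(V<(1-\epsilon)L\big)\le\PP\big(U_k<(1-\epsilon)L\big)+\frac{C}{(\log n)^2}=O\big((\log n)^{-3/2}\big).
\]
Hence $L\,\E\alpha_n^-\to0$.

Now take $K=\lfloor\sqrt n/(\log n)^{1/4}\rfloor$. Again $C_G\log K\sim L$ and $K/\sqrt n\to0$, so $V_K/L\to1$ in probability by Propositions~\ref{transfer}(1) and~\ref{core}. By \eqref{far}, $\E[V-V_K]\le C\sqrt{\log n}=o(L)$. Hence
\[
\E\alpha_n^+=\PP\big(V>(1+\epsilon)L\big)\longrightarrow0 .
\]

Since $\epsilon$ is arbitrary, \eqref{sandwich} shows that $\frac Ln\capa R_n\to1$ in $L^1$.\qed

\end{document}
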